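\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pro}{\mathbb P}
\newcommand{\T}{\otimes}
\newcommand{\ld}{\ldots}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\shn}{\sh^{(n)}}
\newcommand{\Ob}{\mathcal O}
\newcommand{\Lb}{\mathcal L}
\newcommand{\Cl}{\mathcal C}
\newcommand{\veps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\sur}{\twoheadrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{opr}{Definition}[section]
\newtheorem*{rem*}{Remark}

\begin{document}
\title{Schubert varieties, fusion products and higher cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Feigin and E.~Feigin computed the cohomology of the line bundles
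$\Ob(a_1,\ld,a_n)$ with $0\le a_1\le\ld\le a_n$ on the smooth Schubert
variety $\shn$ of a fusion product of $\slt$ modules. We consider arbitrary
integers $a_i$. For every line bundle we give an explicit interval which
contains all degrees of nonzero cohomology. Outside a bounded neighbourhood
of finitely many hyperplanes in the Picard group, every degree in this
interval occurs. We also find, with no genericity assumption, all line bundles
that have exactly one nonzero cohomology group.
\end{abstract}
\maketitle

\section*{Introduction}
This paper is about the cohomology of arbitrary line bundles on the varieties
$\shn$ of B.~Feigin and E.~Feigin \cite{FF}. We begin with the objects
involved.

Take irreducible $\slt$ modules $\C^{m_1},\ld,\C^{m_n}$ and evaluate them at
distinct points of $\C$. Their tensor product is a cyclic $\slt\T\C[t]$
module, filtered by the degree in $t$. The associated graded module is the
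fusion product $\C^{m_1}*\ld*\C^{m_n}$ of \cite{FL}. If $1<m_1<\ld<m_n$, the
orbit of the cyclic vector in its projectivization has a smooth closure
$\shn$, which depends only on $n$. By \cite[\S1.2]{FF}, this is the variety of
chains of $\C[[t]]$-modules
$$L_1\subset L_2\subset\ld\subset L_{n+1}=\C[[t]]^2,\qquad
\dim L_{i+1}/L_i=1.$$
Its line bundles are $\Ob(A)=\bigotimes_i(L_{i+1}/L_i)^{a_i}$, where
$A=(a_1,\ld,a_n)\in\Z^n$. We abbreviate $H^k(\shn,\Ob(A))$ to $H^k(A)$.
The main theorem of \cite{FF} and its corollary \cite[\S3.3]{FF} say that for
$0\le a_1\le\ld\le a_n$
\begin{equation}\label{FF}
H^0(A)^*\simeq\C^{a_1+1}*\ld*\C^{a_n+1},\qquad H^k(A)=0\quad(k>0).
\end{equation}
The same paper asks about the remaining line bundles. These may have
cohomology in several degrees at once, and our first result says in which.

The answer is a function $\kappa:\R^n\to\{0,\ld,n\}$. For a sequence of real
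numbers $\sigma=(\sigma_1,\sigma_2,\ld)$ and $a\in\R$ put
\begin{equation}\label{moves}
P_a\sigma=(a,\sigma_1,\sigma_2,\ld),\qquad
Q_a\sigma=\bigl((\sigma_1-a)_++\sigma_2,\ \sigma_3,\ \sigma_4,\ld\bigr),
\end{equation}
where $x_+=\max(x,0)$. The move $Q_a$ \emph{scores} if $\sigma_1>a$. The move
$P_a$ never scores. Given $c\in\R^n$, start from the zero sequence and, for
$i=1,\ld,n$ in turn, apply either $P_{c_i}$ or $Q_{c_i}$. Then $\kappa(c)$ is
the largest possible number of scoring moves. Let $c=(a_1+1,\ld,a_n+1)$.
We prove that for every $A\in\Z^n$
\begin{equation}\label{range}
H^k(A)\ne0\quad\Longrightarrow\quad n-\kappa(-c)\le k\le\kappa(c),
\end{equation}
and that the converse implication holds whenever
\begin{equation}\label{generic}
\Bigl|\sum_{i=1}^n\eta_ic_i\Bigr|>n\qquad
\text{for all nonzero }\eta\in\{0,1,-1\}^n.
\end{equation}
In the situation of $(\ref{FF})$ one has $\kappa(c)=0$.

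Our second result needs no assumption like $(\ref{generic})$. It identifies
the bundles which behave as in the Borel--Weil--Bott theorem. Read the entries
of $A$ from left to right while keeping a partition $\nu$, initially empty.
An entry $a\ge0$ is inserted into $\nu$ as a new part. An entry $a\le-2$
replaces the two largest parts $\nu_1,\nu_2$ (zero if absent) by the single
part $\nu_1+\nu_2-a-2$. Call $A$ \emph{regular} if it has no entry $-1$ and
each nonnegative entry is at least $\nu_1-1$ at the moment it is read.
We prove that $\Ob(A)$ has exactly one nonzero cohomology group if and only if
$$A\quad\text{and}\quad A^\vee=(-a_1-2,\ld,-a_n-2)\quad\text{are both regular.}$$
This group lies in degree $\#\{i:a_i<0\}$ and has dimension
$\prod_i|a_i+1|$. It maps onto the dual of the fusion product given by the
final partition $\nu$. So the vanishing and the dimension formula in
$(\ref{FF})$ extend to all $2^n$ choices of signs, on a set which cannot be
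enlarged.

Let us compare this with earlier work. The variety $\shn$ is the
Bott--Samelson variety of an alternating word for affine $\mathrm{SL}_2$.
For nef bundles, $(\ref{FF})$ has been extended to singular Schubert varieties
\cite{F} and to convolution varieties of arbitrary type \cite{Du}. The latter
paper rests on \cite{LLM}; see also \cite{LT}. For bundles which are not nef,
the closest result we know is Pasquier's vanishing theorem \cite{P}, valid on
all Bott--Samelson varieties. On $\shn$ it removes one degree from the range
$[0,n]$ for each $i$ with $|a_i+1|\ge|a_1|+\ld+|a_{i-1}|$, and it makes no use
of the other indices. It gives a sufficient condition for concentration in one
degree, but it does not imply $(\ref{FF})$. The extreme nonvanishing degrees
for generic bundles pulled back from the flag variety were studied by Balaji,
Kannan and Subrahmanyam \cite{BKS} and, for Kac--Moody groups, by Kannan
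\cite{K}. On $\shn$ these are the bundles with $a_2=\ld=a_n$. Finally, for
nonnegative $A$ regularity means $a_j\ge a_i-1$ for all $i<j$. This is the
condition found by Broer \cite{B} for vanishing on the cotangent bundle of a
flag variety.

To prove $(\ref{range})$ we replace chains of lattices by trees of lattices.
The larger class is closed under passing to certain divisors, an operation we
call folding, and the main point is that folding never increases $\kappa$.
For chains, these divisors and their exact sequences are those of \cite{FF},
and they are the cups of Cautis and Kamnitzer \cite{CK}. The reflection at a
leaf is Demazure's argument \cite{De}. Detecting the top cohomology group by
restriction to a subvariety of the same dimension as its degree is the method
of \cite{BKS,K}.

\begin{rem*}
Two questions remain open. When $(\ref{generic})$ fails, the bounds
$(\ref{range})$ hold but need not be attained, and we do not find the extreme
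degrees in general. Also, \cite{FF} conjectures that all the modules $H^k(A)$
can be described through fusion products. We obtain such information only in
the cases treated in the third section.
\end{rem*}

There are three sections.

The first one introduces trees of lattices and folding
(lemma~$(\ref{fold})$). It also shows that the nonzero degrees form an
interval if no $a_i$ equals $-1$ (lemma~$(\ref{interval})$).

In the second one we study $\kappa$ (proposition~$(\ref{mono})$) and prove
$(\ref{range})$ and its converse (theorem~$(\ref{main})$). The statement
$(\ref{FF})$ is not used up to this point.

The third one brings in the fusion products and classifies the bundles with a
single cohomology group (theorem~$(\ref{regular})$ and
corollary~$(\ref{single})$).

\section{Trees of lattices}
\subsection{Definition and first properties}
Let $\Lambda=\C[[t]]^2$, with basis $v_+,v_-$. A lattice is a submodule of
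$\Lambda$ of finite codimension. For a finite rooted tree we denote by $o$ the
root and by $\Gamma$ the set of all other vertices. The parent of $y\in\Gamma$
is $\bar y$. A leaf is an element of $\Gamma$ without children.

\begin{opr}
The variety $Z_\Gamma$ consists of the families of lattices
$(L_y)_{y\in\Gamma}$ such that $L_y\subset L_{\bar y}$ has codimension one for
all $y$. Here $L_o=\Lambda$.
\end{opr}

It carries the rank two bundles $E_x=L_x/tL_x$ and the line bundles
$\Lb_y=L_{\bar y}/L_y$. We let $\Lb_o$ be trivial. The bundle $\Lambda/tL_x$
has a filtration with quotients $E_x$ and $\Lambda/L_x$, and another with
quotients $t\Lambda/tL_x\simeq\Lambda/L_x$ and $E_o$. Hence $\det E_x$ is
trivial.

If $y$ is a leaf, then $Z_\Gamma\to Z_{\Gamma\setminus y}$ is the bundle of
rank one quotients of $E_{\bar y}$, and $\Lb_y$ is the tautological quotient.
So $Z_\Gamma$ is smooth and projective of dimension $|\Gamma|$, with canonical
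bundle $\bigotimes_y\Lb_y^{-2}$. For $c\in\Z^\Gamma$ put
$$\Ob[c]=\bigotimes_{y\in\Gamma}\Lb_y^{c_y-1},\qquad
H^k[c]=H^k(Z_\Gamma,\Ob[c]).$$
We write $\veps_y$ for the standard basis of $\Z^\Gamma$ and set $\veps_o=0$.

\begin{lem}\label{first}
\begin{enumerate}
\item $H^k[c]^*\simeq H^{|\Gamma|-k}[-c]$.
\item If $y$ is a leaf and $c_y=0$, then $H^k[c]=0$ for all $k$.
\item If $y$ is a leaf, $c_y<0$, and $c'$ is obtained from $c$ by changing the
sign of $c_y$, then $H^k[c]\simeq H^{k-1}[c']$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is Serre duality. For the rest, push forward to
$Z_{\Gamma\setminus y}$. The bundle $\Lb_y^{-1}$ has no direct images.
For $m\ge1$ the only direct image of $\Lb_y^{m-1}$ is $S^{m-1}E_{\bar y}$, in
degree $0$. That of $\Lb_y^{-m-1}$ is $(S^{m-1}E_{\bar y})^*$, in degree $1$.
These two bundles are isomorphic, since $E_{\bar y}\simeq E_{\bar y}^*$ and the
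characteristic is zero.
\end{proof}

\subsection{Folding}
Let $y\in\Gamma$ and $x=\bar y$. We define a tree $\Gamma/y$ on the vertex set
$\Gamma\setminus y$ and, for $c\in\R^\Gamma$, a vector
$c/y\in\R^{\Gamma/y}$.
\begin{itemize}
\item If $x\ne o$, the children of $y$ become children of $\bar x$, and $c_x$
is replaced by $c_x-c_y$.
\item If $x=o$, the children of $y$ become children of $o$.
\end{itemize}
All other parents and coordinates are kept.

\begin{lem}\label{fold}
There is a divisor $X_y\simeq Z_{\Gamma/y}$ in $Z_\Gamma$ with
$\Ob(X_y)=\Lb_y\T\Lb_x^{-1}$. For every $c\in\Z^\Gamma$ there is an exact
sequence
\begin{equation}\label{es}
0\to\Ob[c-\veps_y]\to\Ob[c-\veps_x]\to\Ob[c/y]\to0,
\end{equation}
whose last term is a line bundle on $X_y$.
\end{lem}
\begin{proof}
Let $x\ne o$. Multiplication by $t$ embeds $\Lb_x$ into $E_x$ as a subbundle.
Composing with $E_x\to\Lb_y$ gives a section of $\Lb_y\T\Lb_x^{-1}$. On the
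projective line of choices of $L_y$ it has one simple zero, at
$L_y=tL_{\bar x}$. Let $X_y$ be its zero divisor. Dividing by $t$ the lattices
at all descendants of $y$ identifies $X_y$ with $Z_{\Gamma/y}$ and preserves
the bundles $\Lb_z$, $z\ne y$. On $X_y$ the bundle $\Lb_y$ is the kernel of
$E_{\bar x}\to\Lb_x$, so it is isomorphic to $\Lb_x^{-1}$. Thus the restriction
of $\Ob[c-\veps_x]$ contains $\Lb_x$ with exponent
$(c_x-2)-(c_y-1)=(c_x-c_y)-1$, as required.

If $x=o$, take the section of $\Lb_y$ given by a nonzero vector of $E_o$.
On its zero divisor the lattice $L_y$ is constant and $\Lb_y$ is trivial.
Fix an isomorphism $L_y\simeq\Lambda$ and apply it to the lattices at the
descendants of $y$. This gives $X_y\simeq Z_{\Gamma/y}$.
\end{proof}

\subsection{The case of a chain}
Let $\Gamma=\{1,\ld,n\}$ with $\bar i=i+1$ and $\bar n=o$. Then
$Z_\Gamma=\shn$ and $\Ob(A)=\Ob[c]$, where $c_i=a_i+1$.

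This labelling agrees with \cite[\S3.2]{FF}, where $\Ob(A)$ is defined by
having degree $a_1+\ld+a_{n-j}$ on certain curves $C_j$, $0\le j<n$. Indeed,
$C_j$ is the closure of the family
$L_{n+1-i}=\langle v_++st^jv_-,\,t^iv_-\rangle$, $s\in\C$. The degree of
$\Lambda/L_{n+1-i}$ on it is $(i-j)_+$. So $\Lb_r$ has degree $1$ for
$r\le n-j$ and degree $0$ otherwise.

Let $G=\mathrm{SL}_2(\C[[t]])$. By a module we mean a finite-dimensional
rational $G$-module. The bases $(u_1,u_2)$ of $L_1$ with
$u_1\wedge u_2=t^nv_+\wedge v_-$ form a $G$-equivariant principal $G$-bundle on
$\shn$. For a module $M$ let $\widetilde M$ be the associated vector bundle.
Define the modules
$$H^k(A;M)=H^k(\shn,\Ob(A)\T\widetilde M),\qquad
F^k_aM=H^k(\Pro^1,\Ob(a)\T\widetilde M),$$
where $\Pro^1=\sh^{(1)}$. For $n=0$ we have $H^0(\emptyset;M)=M$.

Forgetting $L_1,\ld,L_i$ gives a fibration $\shn\to\sh^{(n-i)}$ with fibre
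$\sh^{(i)}$. The $k$-th direct image of $\Ob(A)\T\widetilde M$ is
$\Ob(a_{i+1},\ld,a_n)\T\widetilde N$, where $N=H^k(a_1,\ld,a_i;M)$.
The Leray spectral sequences for $i=n-1$ and $i=1$ give exact sequences
\begin{equation}\label{L1}
0\to F^1_{a_n}H^{k-1}(A')\to H^k(A)\to F^0_{a_n}H^k(A')\to0,
\end{equation}
\begin{equation}\label{L2}
H^k(A'';F^0_{a_1}M)\to H^k(A;M)\to H^{k-1}(A'';F^1_{a_1}M)\to
H^{k+1}(A'';F^0_{a_1}M),
\end{equation}
with $A'=(a_1,\ld,a_{n-1})$ and $A''=(a_2,\ld,a_n)$. Put
$$S(A)=\{k:H^k(A)\ne0\},\qquad p(A)=\#\{i:a_i<0\}.$$

\begin{lem}\label{interval}
\begin{enumerate}
\item As a virtual $\mathrm{SL}_2$ module, the Euler characteristic of $\Ob(A)$
is the product of those of the bundles $\Ob(a_i)$ on $\Pro^1$.
\item If no $a_i$ equals $-1$, then $S(A)$ is an interval of integers
containing $p(A)$, and
$\max S(A)-p(A)\ge\max S(A')-p(A')$.
\end{enumerate}
\end{lem}
\begin{proof}
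The diagonal torus of $\mathrm{SL}_2$ has two fixed points on $\Pro^1$. At both
of them the fibre of $\widetilde M$ is isomorphic to $M$ as a torus module.
By localization, $F^0_aM-F^1_aM$ has the character of
$\chi(\Pro^1,\Ob(a))\T M$. Together with $(\ref{L1})$ this gives (1).

In particular $\dim F^0_aM-\dim F^1_aM=(a+1)\dim M$. So for $M\ne0$ we have
$F^0_aM\ne0$ if $a\ge0$, and $F^1_aM\ne0$ if $a\le-2$. By $(\ref{L1})$, the set
$S(A)$ lies in $S(A')\cup(S(A')+1)$. It contains $S(A')$ if $a_n\ge0$, and it
contains $S(A')+1$ if $a_n\le-2$. Now (2) follows by induction on $n$.
\end{proof}

\section{The degrees of nonzero cohomology}
\subsection{The function $\kappa$ on trees}
Let $c\in\R^\Gamma$. A \emph{marking} assigns one of the letters $P,Q$ to each
$y\in\Gamma$. Working from the leaves to the root, we attach two sequences to
each vertex $y$. Its \emph{input} $\sigma$ is the sum of the outputs of its
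children, and is zero for a leaf. Its \emph{output} is $P_{c_y}\sigma$ or
$Q_{c_y}\sigma$, according to its letter; see $(\ref{moves})$. The vertex
scores if it is marked $Q$ and $\sigma_1>c_y$. The score of a marking is the
number of scoring vertices, and $\kappa(c)$ is the largest score of a marking.
For a chain this is the definition from the introduction.

Fix a marking and a vertex $w$. Replace the input of $w$ by an arbitrary
sequence $\sigma$ and recompute along the path to the root. Let $s_w(\sigma)$
be the resulting number of scoring vertices among $w$ and its ancestors. We put
$s_o=0$. Sequences are compared entry by entry, and $\be_j$ is the $j$-th unit
sequence.

\begin{lem}\label{transfer}
The function $s_w$ is nondecreasing. For $v\ge0$ and $j\ge1$,
$$s_w(\sigma-v\be_j+v\be_{j+1})\ge s_w(\sigma)-1.$$
\end{lem}
\begin{proof}
Both moves and the condition $\sigma_1>c_w$ are monotone in $\sigma$. This gives
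the first claim.

For the second we use induction on the distance from $w$ to $o$. Add
$v(\be_{j+1}-\be_j)$ to the input of $w$. Suppose that $w$ is marked $P$, or
that it is marked $Q$ and $j\ge2$. Then the score of $w$ is unchanged. Its
output, and hence the input of $\bar w$, changes by $v(\be_{i+1}-\be_i)$ with
$i=j+1$ or $i=j-1$ respectively. So the induction hypothesis applies.

Suppose that $w$ is marked $Q$ and $j=1$. Then $w$ may cease to score. But its
output does not decrease, because
$$(\sigma_1-v-c_w)_++\sigma_2+v\ge(\sigma_1-c_w)_++\sigma_2.$$
So no ancestor of $w$ ceases to score.
\end{proof}

\begin{lem}\label{leaf}
Let $y$ be a leaf, and fix all coordinates of $c$ except $c_y$. There is a
nondecreasing function $f$ such that $\kappa(c)=f(c_y)$ for $c_y\ge0$ and
$\kappa(c)=f(-c_y)+1$ for $c_y<0$.
\end{lem}
\begin{proof}
The two possible outputs of $y$ are $c_y\be_1$ and $(-c_y)_+\be_1$. The larger
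one is $|c_y|\be_1$. The vertex can score only if $c_y<0$, and then it does so
with the larger output. Take for $f(u)$ the best score of the other vertices
when $y$ has output $u\be_1$, and use lemma $(\ref{transfer})$.
\end{proof}

\begin{prop}\label{mono}
For every $y\in\Gamma$ we have $\kappa(c/y)\le\kappa(c)$. Equality holds if
some marking of maximal score has $y$ marked $P$, and $\bar y$ either equal to
$o$ or marked $Q$.
\end{prop}
\begin{proof}
Let $x=\bar y$. If $x=o$, the markings of $\Gamma/y$ correspond to the markings
of $\Gamma$ with $P$ at $y$, and the scores agree. This gives both claims.

Let $x\ne o$ and $w=\bar x$. Take a marking of $\Gamma/y$, and use the same
letters on $\Gamma$ away from $x$ and $y$. In $\Gamma$, let $\beta$ be the input
of $y$, and let $\alpha$ be the sum of the outputs of the other children of $x$.
In $\Gamma/y$ the input of $x$ is $\alpha$, and $\beta$ is added directly to the
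input of $w$. We compare what the branches in question contribute to the input
of $w$ in the two trees.

\emph{Case 1: $x$ is marked $Q$ in $\Gamma/y$.} The contribution is
$$Q_{c_x-c_y}\alpha+\beta=
\bigl((\alpha_1+c_y-c_x)_++\alpha_2+\beta_1,\ \alpha_3+\beta_2,\
\alpha_4+\beta_3,\ld\bigr).$$
In $\Gamma$, mark $y$ by $P$ and $x$ by $Q$. The contribution
$Q_{c_x}(\alpha+P_{c_y}\beta)$ is the same sequence. In both trees $x$ scores
exactly when $\alpha_1+c_y>c_x$. So the two markings have equal scores.

\emph{Case 2: $x$ is marked $P$ in $\Gamma/y$.} Put $v=\beta_1-c_y$.
The contribution is
$$P_{c_x-c_y}\alpha+\beta=(c_x+v,\ \alpha_1+\beta_2,\ \alpha_2+\beta_3,\ld).$$
In $\Gamma$, mark $y$ by $Q$ and $x$ by $P$. The contribution is
$$P_{c_x}(\alpha+Q_{c_y}\beta)=
(c_x,\ \alpha_1+\beta_2+v_+,\ \alpha_2+\beta_3,\ld).$$
If $v\le0$, the second sequence is at least the first, so the score does not
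drop. If $v>0$, the second is obtained from the first by adding
$v(\be_2-\be_1)$. By lemma $(\ref{transfer})$ this costs at most one point at
$w$ and its ancestors. But now $y$ scores, so again the total does not drop.

This proves the inequality. Every marking of $\Gamma$ with $P$ at $y$ and $Q$
at $x$ arises in Case~1, which gives the statement about equality.
\end{proof}

\subsection{Vanishing}
\begin{prop}\label{vanish}
For every tree and every $c\in\Z^\Gamma$ we have $H^k[c]=0$ for $k>\kappa(c)$.
\end{prop}
\begin{proof}
We use induction on $|\Gamma|$. For empty $\Gamma$ the variety is a point.
Otherwise fix a leaf $y$. By lemmas $(\ref{first})$ and $(\ref{leaf})$, the case
$c_y<0$ follows from the case $c_y>0$, and the case $c_y=0$ is clear.

Let $c_y>0$ and argue by a second induction, on $c_y$. Let $k>\kappa(c)$.
Lemma $(\ref{leaf})$ gives $\kappa(c-\veps_y)\le\kappa(c)$, so
$H^k[c-\veps_y]=0$. Let $o=y_0,y_1,\ld,y_r=y$ be the path from the root to $y$.
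For $1\le j\le r$ the sequence $(\ref{es})$ gives an exact sequence
$$H^k[c-\veps_{y_j}]\to H^k[c-\veps_{y_{j-1}}]\to H^k[c/y_j].$$
The last term vanishes by the first induction hypothesis, since
$\kappa(c/y_j)\le\kappa(c)$ by proposition $(\ref{mono})$. Composing these $r$
surjections, we see that $H^k[c]$ is a quotient of $H^k[c-\veps_y]=0$.
\end{proof}

\subsection{Nonvanishing}
Put $\|c\|=\sum_y|c_y|$. Let $\delta(c)$ be the minimum of
$|\sum_y\eta_yc_y|$ over all nonzero $\eta\in\{0,1,-1\}^\Gamma$. For empty
$\Gamma$ put $\delta=\infty$. Directly from the definitions,
\begin{equation}\label{delta}
\delta(c/y)\ge\delta(c),\qquad\delta(c')\ge\delta(c)-\|c'-c\|.
\end{equation}

\begin{lem}\label{stable}
If $\|c'-c\|<\delta(c)$, then $\kappa(c')=\kappa(c)$.
\end{lem}
\begin{proof}
Fix a marking. We claim that each entry of the output of $y$ is a sum, with
signs, of some coordinates indexed by $y$ and its descendants. Moreover,
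different entries use disjoint sets of vertices, and the same sums serve for
$c$ and for $c'$.

Suppose this holds for the children of $y$, and let $\sigma$ be the input of
$y$. Then $\sigma_1-c_y$ has the form $\sum_z\eta_zc_z$ with $\eta_y=-1$ and all
$\eta_z\in\{0,1,-1\}$. So it is nonzero and keeps its sign when $c$ is replaced
by $c'$. This proves the claim for $y$. It also shows that the same vertices
score for $c$ and for $c'$.
\end{proof}

\begin{prop}\label{nonvanish}
If $c\in\Z^\Gamma$ and $\delta(c)>|\Gamma|$, then $H^{\kappa(c)}[c]\ne0$.
\end{prop}
\begin{proof}
Put $q=\kappa(c)$. We use induction on $|\Gamma|$, the empty tree being clear.

Suppose first that some marking of score $q$ contains a $P$. Choose a vertex
$y$ marked $P$ nearest to the root, and let $x=\bar y$. Then $\kappa(c/y)=q$ by
proposition $(\ref{mono})$. The sequence $(\ref{es})$ for the vector
$c+\veps_x$ gives an exact sequence
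$$H^q[c]\to H^q[c/y+\veps_x]\to H^{q+1}[c+\veps_x-\veps_y].$$
We have $\|\veps_x-\veps_y\|\le|\Gamma|<\delta(c)$. So the last term is zero by
lemma $(\ref{stable})$ and proposition $(\ref{vanish})$. By $(\ref{delta})$ and
lemma $(\ref{stable})$,
$$\kappa(c/y+\veps_x)=q,\qquad\delta(c/y+\veps_x)>|\Gamma|-1.$$
Hence the middle term is nonzero by induction, and $H^q[c]\ne0$.

It remains to treat the case where the only marking of score $q$ has $Q$
everywhere. All its inputs and outputs have the form $u\be_1$ with $u\ge0$.
If a vertex $y$ did not score, its output would be zero and $c_y$ would be
nonnegative. Changing its letter to $P$ would then not decrease its output,
and we would get a second marking of score $q$. So all vertices score, and
$q=|\Gamma|$.

Let $\Gamma_y$ consist of $y$ and its descendants. The output of $y$ is
$u_y\be_1$ with $u_y=-\sum_{z\in\Gamma_y}c_z>0$. Hence
$u_y\ge\delta(c)>|\Gamma_y|$. By lemma $(\ref{fold})$, the bundle $\Lb_z$
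corresponds to the sum of the divisors $X_y$ with $z\in\Gamma_y$. Therefore
$$\Ob[-c]=\Ob\Bigl(\sum_y(u_y-|\Gamma_y|)X_y\Bigr).$$
This divisor is effective, so $H^q[c]^*\simeq H^0[-c]\ne0$.
\end{proof}

\begin{theorem}\label{main}
Let $A\in\Z^n$ and $c=(a_1+1,\ld,a_n+1)$. Then $H^k(\shn,\Ob(A))=0$ unless
$$n-\kappa(-c)\le k\le\kappa(c).$$
If $c$ satisfies $(\ref{generic})$, then $H^k(\shn,\Ob(A))\ne0$ for every $k$ in
this interval.
\end{theorem}
\begin{proof}
For the first claim apply proposition $(\ref{vanish})$ to $c$ and $-c$, and use
Serre duality. If $\delta(c)>n$, proposition $(\ref{nonvanish})$ shows in the
same way that both ends of the interval belong to $S(A)$. No $c_i$ is zero, so
lemma $(\ref{interval})$ gives the degrees in between.
\end{proof}

\begin{cor}
Let $A\in\Z^n$ have $\delta(A)>0$, and let $m>2n$. Then
$H^k(\shn,\Ob(A)^{\T m})\ne0$ if and only if $n-\kappa(-A)\le k\le\kappa(A)$.
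\end{cor}
\begin{proof}
Here $c=mA+(1,\ld,1)$ and $\delta(mA)\ge m$. Thus $\delta(c)>n$, and
lemma $(\ref{stable})$ gives $\kappa(\pm c)=\kappa(\pm mA)=\kappa(\pm A)$.
\end{proof}

\noindent{\bf Example.} If $0\le c_1\le\ld\le c_n$, then after $i$ moves no entry
exceeds $c_i$. So no move scores, and we recover the vanishing in
$(\ref{FF})$.

Now let $c=(30,25,15,35)$. It satisfies $(\ref{generic})$, because the subsets
of $\{3,5,6,7\}$ have distinct sums. The moves $P,P,Q,Q$ give
$$(30)\to(25,30)\to(40)\to(5)$$
and score twice. The first move cannot score, and after it three moves $Q$
score at most once. So $\kappa(c)=2$. Note that scoring at the first opportunity
is not optimal here. As $\kappa(-c)=4$, the bundle $\Ob(29,24,14,34)$ has
cohomology exactly in degrees $0,1,2$. For $c=(30,-25,15,-35)$ one finds
$\kappa(c)=\kappa(-c)=3$, so the degrees are $1,2,3$.

\section{Fusion products and bundles with one cohomology group}
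\subsection{Sections}
For a partition $\mu=(\mu_1\ge\ld\ge\mu_r>0)$ let $W(\mu)$ be the dual of
$\C^{\mu_1+1}*\ld*\C^{\mu_r+1}$. Zero parts may be added freely, and
$W(\emptyset)=\C$. Put $V(m)=W((m))=S^m(\Lambda/t\Lambda)$. Write
$|\mu|_j=\mu_1+\ld+\mu_j$, and $\mu\preceq\nu$ if $|\mu|_j\le|\nu|_j$ for all
$j$. We use the following operations on partitions:
\begin{itemize}
\item $\mu'$ is obtained by deleting a largest part, and $\mu^-$ by lowering a
largest part by one;
\item $\mu+(m)$ is obtained by adding $m$ to a largest part;
\item $\mu\cup a$ is obtained by inserting a part $a\ge0$;
\item $\mu[a]=(\mu_1+\mu_2-a-2,\mu_3,\mu_4,\ld)$, for $a\le\mu_1-2$.
\end{itemize}
The last two respect $\preceq$, because
$$|\mu\cup a|_j=\max(|\mu|_j,|\mu|_{j-1}+a),\qquad
|\mu[a]|_j=|\mu|_{j+1}-a-2.$$

For $i<n$ the divisor $X_i\subset\shn$ is $G$-invariant. Lemma $(\ref{fold})$
gives the equivariant sequence of \cite[\S3.3]{FF}:
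\begin{equation}\label{chain}
0\to\Ob(\ld,a_i-1,a_{i+1}+1,\ld)\to\Ob(A)\to\Ob(A)|_{X_i}\to0.
\end{equation}
In the folded tree the vertex $i+1$ is a leaf, and $\Ob(A)$ has degree
$a_{i+1}-a_i$ on the corresponding projective lines. So the first map induces
an isomorphism on $H^0$ if $a_i>a_{i+1}$. It induces isomorphisms in all degrees
if $a_i=a_{i+1}+1$.

The next lemma is the usual removal of fixed components; compare \cite{B,MSS}.

\begin{lem}\label{sections}
As long as $a_i>a_{i+1}$ for some $i$, replace $(a_i,a_{i+1})$ by
$(a_i-1,a_{i+1}+1)$. This process ends with a nondecreasing sequence $A^*$.
If $a^*_1<0$, then $H^0(A)=0$. Otherwise $H^0(A)\simeq W(\lambda)$, where
$\lambda=(a^*_n,\ld,a^*_1)$, and for $j\le n$ the number $|\lambda|_j$ is at most
the sum of the $j$ largest entries of $A$.
\end{lem}
\begin{proof}
Each step increases $\sum ia_i$ and keeps the entries bounded, so the process
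ends. A step preserves $H^0$. It moves a unit from a larger entry to a smaller
one, so it does not increase the sum of the $j$ largest entries.
If $a^*_1<0$, then $\Ob(A^*)$ is negative on the fibres of
$\shn\to\sh^{(n-1)}$. Otherwise apply $(\ref{FF})$.
\end{proof}

\subsection{Adding one entry}
By $(\ref{FF})$ and $(\ref{L1})$ we have
$F^k_aW(\mu)=H^k(\mu_r,\ld,\mu_1,a)$. We now describe these modules for all $a$.

\begin{lem}\label{insert}
If $a\ge\max(0,\mu_1-1)$, then $F^0_aW(\mu)\simeq W(\mu\cup a)$ and
$F^1_aW(\mu)=0$.
\end{lem}
\begin{proof}
Using $(\ref{chain})$, move $a$ to the left past the parts equal to $a+1$.
The cohomology does not change, and the resulting sequence is covered by
$(\ref{FF})$.
\end{proof}

Let $\Cl(\nu)$ be the class of modules which have a filtration with quotients
of the form $W(\mu)$, $\mu\preceq\nu$. We say that $M$ \emph{covers} $\nu$ if
there is a surjection $M\sur W(\nu)$ with kernel in $\Cl(\nu)$.

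\begin{lem}\label{pieri}
For $m\ge0$ the module $V(m)\T W(\mu)$ covers $\mu+(m)$.
\end{lem}
\begin{proof}
This is clear if $m=0$ or $\mu=\emptyset$. Otherwise take the sequence
$$0\to V(m-1)\T\Ob(\mu_1-1)\to V(m)\T\Ob(\mu_1)\to\Ob(\mu_1+m)\to0$$
on $\Pro^1$ and tensor it with $\widetilde{W(\mu')}$. By lemma $(\ref{insert})$,
its cohomology sequence is
$$0\to V(m-1)\T W(\mu^-)\to V(m)\T W(\mu)\to W(\mu+(m))\to0.$$
Since $\mu^-+(m-1)\preceq\mu+(m)$, induction on $m$ finishes the proof.
\end{proof}

\begin{lem}\label{merge}
If $a\le\mu_1-2$, then $F^1_aW(\mu)$ covers $\mu[a]$. If $a\le-2$, then also
$F^0_aW(\mu)\in\Cl(\mu[a])$.
\end{lem}
\begin{proof}
We prove the first claim by induction on the sum of the parts of $\mu$.
For $\mu=\emptyset$ it says that $F^1_a\C\simeq V(-a-2)$.

Let $\mu\ne\emptyset$. Apply $(\ref{chain})$ to $(\mu_r,\ld,\mu_1,a)$ with $i=r$.
The divisor $X_r$ is $G$-equivariantly isomorphic to
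$\sh^{(r-1)}\times\Pro^1$, and the restricted bundle is
$\Ob(\mu_r,\ld,\mu_2)\boxtimes\Ob(a-\mu_1)$. It has cohomology only in
degree~$1$. By lemma $(\ref{insert})$ and $(\ref{L1})$, the cohomology groups of
the subbundle are $F^k_{a+1}W(\mu^-)$. We obtain
$$0\to F^1_{a+1}W(\mu^-)\to F^1_aW(\mu)\to V(\mu_1-a-2)\T W(\mu')\to0.$$
The right term covers $\mu[a]$ by lemma $(\ref{pieri})$. It remains to see that
the left term lies in $\Cl(\mu[a])$.

If $a+1\le\mu^-_1-2$, this follows from the induction hypothesis, since
$\mu^-[a+1]\preceq\mu[a]$. Otherwise the left term is zero. Indeed, either
$a+1\ge0$ and lemma $(\ref{insert})$ applies, or $a+1=-1$ and $\mu^-=\emptyset$.

For $a\le-2$, lemma $(\ref{sections})$ shows that $F^0_aW(\mu)$ is zero or is
$W(\lambda)$ with $\lambda\preceq\mu$. As $\mu\preceq\mu[a]$, the second claim
follows.
\end{proof}

\subsection{Bundles with one cohomology group}
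We run the procedure from the introduction with an arbitrary initial partition
$\nu$. Thus an entry $a\ge0$ changes $\nu$ to $\nu\cup a$, and an entry $a\le-2$
changes it to $\nu[a]$. We say that $A$ is \emph{regular from} $\nu$ if it has no
entry $-1$ and each nonnegative entry is at least the largest current part
minus one. Denote the final partition by $\nu(A)$. A sequence is regular if it
is regular from $\emptyset$.

\begin{prop}\label{track}
Let $A$ be regular from $\nu$, and let $p=p(A)$. Then
\begin{enumerate}
\item $H^k(A;M)=0$ for all $k>p$ and all $M\in\Cl(\nu)$;
\item there is a surjection $H^p(A;W(\nu))\sur W(\nu(A))$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. In (1) it is enough to
take $M=W(\mu)$ with $\mu\preceq\nu$. Put $a=a_1$ and $A''=(a_2,\ld,a_n)$.

Let $a\ge0$. Then $a\ge\nu_1-1\ge\mu_1-1$. Lemma $(\ref{insert})$ and the Leray
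spectral sequence give
$$H^k(A;W(\mu))\simeq H^k(A'';W(\mu\cup a)).$$
Here $\mu\cup a\preceq\nu\cup a$, and $A''$ is regular from $\nu\cup a$.
Both claims follow by induction.

Let $a\le-2$. Then $A''$ is regular from $\nu[a]$ and $p(A'')=p-1$. By lemma
$(\ref{merge})$, both $F^0_aW(\mu)$ and $F^1_aW(\mu)$ lie in $\Cl(\nu[a])$.
So (1) follows from $(\ref{L2})$ and the induction hypothesis. For $\mu=\nu$ we
get the maps
$$H^p(A;W(\nu))\to H^{p-1}(A'';F^1_aW(\nu))\to
H^{p-1}(A'';W(\nu[a]))\sur W(\nu(A)).$$
The first is onto because $H^{p+1}(A'';F^0_aW(\nu))=0$. The second is onto
because the kernel of $F^1_aW(\nu)\sur W(\nu[a])$ lies in $\Cl(\nu[a])$ and so
contributes no $H^p$. This proves (2).
\end{proof}

\begin{theorem}\label{regular}
Suppose that no entry of $A\in\Z^n$ equals $-1$, and let $p=p(A)$. The groups
$H^k(\shn,\Ob(A))$ vanish for all $k>p$ if and only if $A$ is regular. In that
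case the fusion product $\C^{\nu_1+1}*\C^{\nu_2+1}*\ld$, where
$\nu=\emptyset(A)$ is the final partition, embeds into $H^p(\shn,\Ob(A))^*$ as an
$\slt\T\C[t]$ module.
\end{theorem}
\begin{proof}
If $A$ is regular, apply proposition $(\ref{track})$ with the empty initial
partition.

Suppose that $A$ is not regular. Let $B=(a_1,\ld,a_{i-1})$ be its longest regular
initial segment, and let $\lambda$ be the final partition for $B$. Then
$0\le a_i\le\lambda_1-2$. The functor $F^1_{a_i}$ is right exact. So proposition
$(\ref{track})$ and lemma $(\ref{merge})$ give
$$F^1_{a_i}H^{p(B)}(B)\sur F^1_{a_i}W(\lambda)\sur W(\lambda[a_i])\ne0.$$
By $(\ref{L1})$ we have $H^{p(B)+1}(a_1,\ld,a_i)\ne0$, while
$p(a_1,\ld,a_i)=p(B)$. Lemma $(\ref{interval})$ now gives $\max S(A)>p(A)$.
\end{proof}

\noindent{\bf Example.} Let $A=(1,2,2,-7,a)$ with $a\ge0$. The first four entries
give
$$(1)\to(2,1)\to(2,2,1)\to(9,1).$$
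So $A$ is regular exactly for $a\ge8$. For $A^\vee=(-3,-4,-4,5,-a-2)$ the first
four entries give $(1)\to(3)\to(5)\to(5,5)$, and $A^\vee$ is always regular.
By the theorem and Serre duality, for $a\ge8$ the only cohomology is $H^1$, of
dimension $108(a+1)$. For $0\le a\le7$ both $H^1$ and $H^2$ are nonzero.

\begin{cor}\label{single}
The bundle $\Ob(A)$, $A\in\Z^n$, has exactly one nonzero cohomology group if and
only if $A$ and $A^\vee$ are regular. This group is $H^{p(A)}(A)$, and as an
$\slt$ module it is isomorphic to $\bigotimes_{i=1}^n\C^{|a_i+1|}$.

In particular, $S(A)=\{0\}$ if and only if all $a_i\ge0$ and $a_j\ge a_i-1$ for
all $i<j$. For these $A$ we have
$H^0(\shn,\Ob(A))^*\simeq\C^{a_1+1}*\ld*\C^{a_n+1}$.
\end{cor}
\begin{proof}
If some $a_i$ equals $-1$, the Euler characteristic is zero by lemma
$(\ref{interval})$, so there cannot be exactly one nonzero group. Otherwise
$p(A)\in S(A)$ by the same lemma. We have $p(A^\vee)=n-p(A)$ and
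$H^k(A)^*\simeq H^{n-k}(A^\vee)$. So theorem $(\ref{regular})$, applied to $A$ and
to $A^\vee$, gives the criterion. The $\slt$ structure is read off from the Euler
characteristic.

If $p(A)=0$, the largest current part is the maximum of the entries already
read, and $A^\vee$ is automatically regular. This gives the inequalities.
The last isomorphism follows from $(\ref{L1})$ and repeated use of lemma
$(\ref{insert})$.
\end{proof}

\end{document}
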